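\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\diver}{div}

\title[Droplets, stripes and holes]{Spectral optimization for weighted Neumann problems in rectangles: droplets, stripes and holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimize the positive principal eigenvalue of the Neumann Laplacian in a rectangle with respect to a sign-changing weight $-\beta\le m\le 1$ of given mean. For every rectangle and every sufficiently large $\beta$ we classify the optimal favourable sets over the whole range of admissible areas. There are exactly two transitions: the optimal set is first a droplet in a corner, then a straight stripe, and finally the complement of a set in a corner. This proves, for strongly hostile surroundings, the picture suggested by the simulations of Roques and Hamel and of Kao, Lou and Yanagida. We also classify the solutions of the limit problem $\beta=+\infty$, the spectral drop problem, and compute its first transition exactly. The main step is an instability argument, based on plane waves and total curvature, which excludes undulating stripes. The problem describes the best arrangement of resources for a species living in a rectangular or periodic habitat.
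\end{abstract}

\noindent{\footnotesize\textbf{AMS-Subject Classification}. 49Q10, 35P15, 35R35, 92D25.}\\
{\footnotesize\textbf{Keywords}. Weighted eigenvalues, survival threshold, spectral drop, second variation.}

\section{Introduction}

The subject of this paper is the shape of the weights that minimize the positive principal eigenvalue of
\begin{equation}\label{eq}
\begin{cases}
-\Delta\vfi=\lambda m\vfi&\text{in }\Omega,\\
\partial_\nu\vfi=0&\text{on }\partial\Omega,
\end{cases}
\qquad \Omega=(0,\ell)\times(0,1),\quad \ell\ge1 .
\end{equation}
Points of $\Omega$ are written $(x,y)$. Given $0<m_0<\beta$, the weight ranges in
\[
\mathcal M=\Big\{-\beta\le m\le1,\ \ |\{m>0\}|>0,\ \ \int_\Omega m\le-m_0|\Omega|\Big\}.
\]

A population obeying the logistic equation $u_t=\Delta u+\lambda u(m-u)$, with no flux through $\partial\Omega$, persists exactly when $\lambda$ exceeds this eigenvalue. Its minimization, proposed by Cantrell and Cosner \cite{CC}, therefore selects the best arrangement of a given amount of resources. The rectangle is the basic two-dimensional case, since by reflection it is equivalent to the periodic landscape of Berestycki, Hamel and Roques \cite{BHR}.

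The minimizers are of bang-bang type \cite{LY}: they have the form $m_D=\ind{D}-\beta\ind{D^c}$, where $D^c=\Omega\setminus D$ and $|D|=d:=(\beta-m_0)\ell/(1+\beta)$. Thus one has to find the \emph{optimal sets} for
\begin{equation}\label{Lb}
\Lambda_\beta(d)=\min_{|D|=d}\lambda_\beta(D),\qquad
\lambda_\beta(D)=\min\left\{\frac{\int_\Omega|\nabla v|^2}{\int_\Omega m_Dv^2}:\ v\in H^1(\Omega),\ \int_\Omega m_Dv^2>0\right\},
\end{equation}
where $0<d<\beta\ell/(1+\beta)$.

In dimension one the optimal set is an interval attached to the boundary \cite{LY}. Robin conditions are treated in \cite{LLNP}, and anisotropic diffusions by Pellacci, Pisante and Schiera \cite{PPS}, who stress that the shape of $D$ is mostly unknown in higher dimension. In a rectangle the optimal weight is monotone in each variable \cite{BHR,LLNP}. The simulations of Roques and Hamel \cite{RH} produced disc-like sets, stripes, and complements of disc-like sets. From a local analysis and from computations, Kao, Lou and Yanagida \cite{KLY} predicted a threshold separating a circular-type set in a corner from a stripe along a shortest side. The corner set is never an exact quarter of a disc \cite{LLNP}, but it is nearly circular when $d$ is small \cite{V}.

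Monotonicity leaves room for a fourth shape, namely an undulating stripe joining two opposite sides. It also says nothing about the number of transitions. We settle both questions when $\beta$ is large. Sets are identified up to null sets.

\begin{definition}
A \emph{stripe} is the image of $(0,d)\times(0,1)$ under a symmetry of $\Omega$. A \emph{corner set} is the image, under a symmetry of $\Omega$, of a set that has positive distance from the sides $\{x=\ell\}$, $\{y=1\}$ and contains $(0,x)\times(0,y)$ whenever it contains $(x,y)$. A \emph{hole configuration} is the complement of a corner set.
\end{definition}

Let $j=2.4048\ldots$ be the first positive zero of the Bessel function $J_0$, and put
\[
d_1^*=\pi/j^2=0.5432\ldots
\]
Our main result is the following.

\begin{theorem}\label{main}
For every $\ell\ge1$ there is $\beta_0$ such that, for each $\beta\ge\beta_0$, there exist $0<d_1(\beta)<d_2(\beta)<\beta\ell/(1+\beta)$ with these properties.
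\begin{enumerate}
\item If $d<d_1(\beta)$, every optimal set for \eqref{Lb} is a corner set.
\item If $d_1(\beta)<d<d_2(\beta)$, the optimal sets are exactly the stripes.
\item If $d>d_2(\beta)$, every optimal set is a hole configuration.
\end{enumerate}
At $d_1(\beta)$ and at $d_2(\beta)$ only the two neighbouring types can occur. As $\beta\to\infty$, $d_1(\beta)\to d_1^*$ and $d_2(\beta)$ tends to the number $d_2^*$ of Theorem \ref{drop}. Moreover the sets in \textup{(1)}, rescaled to unit area, converge in measure to a quarter of a disc, uniformly in $d$.
\end{theorem}

As $\beta\to\infty$, problem \eqref{Lb} tends to the \emph{spectral drop problem} of Buttazzo and Velichkov \cite{BV,MPV},
\begin{equation}\label{Linf}
\Lambda_\infty(d)=\min\Big\{\int_\Omega|\nabla u|^2:\ u\in H^1(\Omega),\ u\ge0,\ \int_\Omega u^2=1,\ |\{u>0\}|\le d\Big\},\qquad 0<d<\ell,
\end{equation}
whose optimal sets are the positivity sets of the minimizers. Mazzoleni, Pellacci and Verzini \cite{MPV} proved that these are quarters of discs when $d<1/\pi$. The infinite strip is discussed in \cite{BV} for small and for large areas. We obtain the classification for every area.

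\begin{theorem}\label{drop}
For every $\ell\ge1$ there is $d_2^*\in(d_1^*,\ell)$, with $d_2^*\ge\ell/2$, such that the optimal sets for \eqref{Linf} are as follows.
\begin{enumerate}
\item If $d<d_1^*$, they are the quarters of discs centred at a vertex.
\item If $d_1^*<d<d_2^*$, they are the stripes.
\item If $d>d_2^*$, they are hole configurations.
\end{enumerate}
At $d_1^*$ and at $d_2^*$ only the two neighbouring types can occur. In particular,
\begin{equation}\label{L0}
\Lambda_\infty(d)=\Lambda_0(d):=\min\Big\{\frac{\pi j^2}{4d},\ \frac{\pi^2}{4d^2}\Big\}\qquad\text{if and only if } d\le d_2^* .
\end{equation}
\end{theorem}

Undulating stripes cannot be excluded by first order conditions, because critical domains of this kind do bifurcate from straight ones \cite{SS}. We use the second variation instead. At a critical set with eigenvalue $k^2$, its values on $\cos kx$ and $\sin kx$ add up to the total curvature of the free boundary. This vanishes for a curve joining two opposite sides, and both functions turn out to be admissible. Stability then forces the curve to be straight. Variants of the same computation show that hole configurations cannot appear before the stripes, and that they persist once they have appeared.

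Summing a stability form over the components of a map into a sphere is an idea of Hersch \cite{H}. Cavalcante and Nunes \cite{CN} used the second variation to bound the topology of stable extremal domains. Plane waves appear as test functions in Friedlander's comparison of Dirichlet and Neumann eigenvalues \cite{F}.

To pass to finite $\beta$ we prove that stripes are rigid, uniformly in $\beta$, and that the competing branches cross transversally. The constant $\beta_0$ comes from compactness and is not explicit. We expect undulating stripes to be non-optimal for every $\beta>0$, but our argument does not reach moderate values such as $\beta=1$.

Section \ref{s2} deals with the limit problem, and Section \ref{s3} with sequences of optimal sets as $\beta\to\infty$. Theorems \ref{main} and \ref{drop} are proved in Section \ref{s4}. Two computations used along the way are postponed to Section \ref{s5}.

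\section{The limit problem}\label{s2}

Let $\T=\R^2/(2\ell\mathbb Z\times2\mathbb Z)$. Steiner symmetrization in each of the two variables shows that the analogue of \eqref{Linf} on $\T$, with area $4d$, has the same minimum $\Lambda_\infty(d)$. Hence the even extension of a minimizer of \eqref{Linf} is, after normalization, a minimizer on $\T$.

We use the regularity theorem of Brian\c con and Lamboley \cite{BL}, in the version for closed manifolds due to Lamboley and Sicbaldi \cite{LS}. On a closed connected surface it reads as follows. \emph{A nonnegative minimizer $u$ is Lipschitz continuous, and $\{u>0\}$ is a smooth open set having exactly the prescribed area. The function $u$ is smooth up to the boundary of this set, where $|\nabla u|$ is a positive constant.}

Throughout this section $u$ is a minimizer of \eqref{Linf}, and
\[
D=\{u>0\},\qquad\Gamma=\partial D\cap\Omega,\qquad\lambda=k^2=\Lambda_\infty(d),\qquad c=|\nabla u|_{|\Gamma}.
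\]
We denote by $\nu$ the outer normal of $D$ and by $\kappa$ the curvature of $\Gamma$, which is positive when $D$ is a quarter of a disc.

The set $D$ is connected, since otherwise one of its components would carry a minimizer with smaller area. On a side of $\Omega$ the normal to the reflected free boundary is invariant under the reflection. Therefore $\Gamma$ meets $\partial\Omega$ orthogonally and does not end at a vertex.

By truncation and compactness, $\Lambda_\infty$ is continuous. It tends to $+\infty$ as $d\to0$, by the Sobolev inequality, and to $0$ as $d\to\ell$, because points have zero capacity. A quarter of a disc of area $d\le d_1^*$ fits in $\Omega$. Comparing with these sets and with stripes, we get
\begin{equation}\label{upper}
\Lambda_\infty(d)\le\Lambda_0(d),\qquad\text{hence}\qquad\lambda d\le\pi j^2/4<2\pi .
\end{equation}
Finally, if $v=v(x)$ is $C^{1,1}$ and $v'$ vanishes on the part of $\partial D$ lying on the vertical sides, Green's formula gives
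\begin{equation}\label{green}
c\int_\Gamma v=\int_Du\,(v''+\lambda v).
\end{equation}

For $v,w\in H^1(D)$ we set
\[
Q(v,w)=\int_D(\nabla v\cdot\nabla w-\lambda vw)+\int_\Gamma\kappa vw,\qquad Q(v)=Q(v,v).
\]
Let $V_0$ be the space of functions in $H^1(D)$ with $\int_\Gamma v=0$. Let $V_x$ be the space of those vanishing on $\partial D\cap(\{x=0\}\cup\{x=\ell\})$, and define $V_y$ in the same way with the horizontal sides. The next statement is proved in Section \ref{s5}.

\begin{proposition}\label{second}
The form $Q$ is nonnegative on each of the spaces $V_0$, $V_x$, $V_y$. Moreover, as $\sigma\to0$,
\begin{equation}\label{taylor}
\Lambda_\infty(d+\sigma)\le\lambda-c^2\sigma+\Big[\frac{2c^4}{\lambda}+\frac{c^2}{|\Gamma|^2}\Big(\int_\Gamma\kappa-\lambda d\Big)\Big]\sigma^2+o(\sigma^2).
\end{equation}
\end{proposition}

We shall combine it with two identities. The first one is immediate: for every Lipschitz function $\psi$,
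\begin{equation}\label{key}
Q(\cos\psi)+Q(\sin\psi)=\int_D(|\nabla\psi|^2-\lambda)+\int_\Gamma\kappa .
\end{equation}
For the second one, note that $u=0$, $u_\nu=-c$ and $\Delta u=0$ on $\Gamma$. Thus $\partial_\nu\nabla u+\kappa\nabla u=0$ there. Since $u_{xy}=0$ on the horizontal sides, an integration by parts gives
\begin{equation}\label{jacobi}
Q(u_x,v)=\int_{\partial D\cap\{x=\ell\}}u_{xx}v-\int_{\partial D\cap\{x=0\}}u_{xx}v\qquad\text{for all } v\in H^1(D).
\end{equation}
In particular $u_x\in V_x$ and $Q(u_x)=0$. Likewise $u_y\in V_y$ and $Q(u_y)=0$.

\begin{proposition}\label{types}
The set $D$ is a quarter of a disc centred at a vertex, a stripe, or a hole configuration. In the last case $\int_\Gamma\kappa=-\pi/2$.
\end{proposition}

\begin{proof}
\emph{First step: monotonicity.} Let $v\in V_x$ satisfy $Q(v)=0$. Then $|v|$ minimizes $Q$ on $V_x$, so $-\Delta|v|=\lambda|v|$ in $D$. As $D$ is connected, either $v\equiv0$ or $v$ has no zeros in $D$. Consequently the functions of $V_x$ with $Q(v)=0$ form a linear space of dimension at most one. The same holds for $V_y$.

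Applying this to $u_x$ and $u_y$, we may assume after reflections that $u$ is nonincreasing in both variables. Then $\Gamma$ is a single monotone arc, and $\nu$ stays in the closed first quadrant. The arc joins $\{x=0\}\cup\{y=1\}$ to $\{y=0\}\cup\{x=\ell\}$ and is orthogonal to the sides at its endpoints.

If it joins $\{y=1\}$ to $\{x=\ell\}$, then $D$ is a hole configuration and $\int_\Gamma\kappa=-\pi/2$. If it joins $\{x=0\}$ to $\{y=0\}$, reflecting $D$ in the two axes gives a planar domain of area $4d$ with first Dirichlet eigenvalue $\lambda$. By \eqref{upper} and the Faber--Krahn theorem, this domain is a disc.

\emph{Second step: arcs joining opposite sides.} Suppose that $\Gamma$ joins $\{y=1\}$ to $\{y=0\}$. Then $\int_\Gamma\kappa=0$ and $\overline D$ does not meet $\{x=\ell\}$. Hence $\sin kx\in V_x$, while $\cos kx\in V_0$ by \eqref{green}. By Proposition \ref{second}, $Q$ is nonnegative on both functions. By \eqref{key} with $\psi=kx$, the two values add up to zero. Therefore $Q(\sin kx)=0$, and the first step shows that $u_x$ is a multiple of $\sin kx$ in $D$.

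The equation and the Neumann condition on $\{y=0\}$ now give $u=A\cos kx+B\cos ky$ in $D$. On $\Gamma$ we have $A\cos kx=-B\cos ky$, so that
\[
c^2=k^2\big(A^2+B^2-2B^2\cos^2ky\big)\qquad\text{for all }y\in(0,1).
\]
Thus $B=0$, and $D$ is a stripe.

If $\Gamma$ joins the vertical sides, the same argument gives $D=(0,\ell)\times(0,d/\ell)$ and $\lambda=\pi^2\ell^2/(4d^2)$. By \eqref{upper} this forces $\ell=1$, and $D$ is again a stripe.
\end{proof}

We now turn to hole configurations. Put $g(d)=d^2\Lambda_\infty(d)$.

\begin{proposition}\label{holes}
Let $D$ be a hole configuration. Then the following conclusions hold.
\begin{enumerate}
\item $\lambda<\pi^2/\ell^2$.
\item If $\pi(\ell-d)\ge\ell^2$, then $(\pi^2/\ell^2-\lambda)d\ge\pi/2$.
\item If $c^2d>2\lambda$, then $g(d')<g(d)$ for all $d'>d$ close to $d$. If $c^2d\le2\lambda$, the same is true for all $d'<d$ close to $d$. In particular, $d$ is not a local minimum point of $g$.
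\end{enumerate}
\end{proposition}

\begin{proof}
We take $u$ nonincreasing in both variables.

(1) Suppose $k\ell\ge\pi$. For $0\le a\le\ell-\pi/k$, let $\psi_a(x)=\min\{\pi,k(x-a)^+\}$. By \eqref{green},
\[
c\int_\Gamma\cos\psi_a=\lambda\int_{\{x<a\}}u-\lambda\int_{\{x>a+\pi/k\}}u .
\]
This quantity is nonpositive for the smallest $a$ and nonnegative for the largest. So $\cos\psi_a\in V_0$ for some $a$. Since $\sin\psi_a\in V_x$ and $|\psi_a'|\le k$, Proposition \ref{second} and \eqref{key} give $0\le-\pi/2$, which is absurd.

(2) Let $v=\cos(\pi x/\ell)$. As $\sin(\pi x/\ell)\in V_x$, identity \eqref{key} yields
\[
Q(v)\le(\pi^2/\ell^2-\lambda)d-\pi/2 .
\]
Since $u$ is nonincreasing in $x$, we have $\int_Duv\ge0$. Then \eqref{green} and conclusion (1) give $\int_\Gamma v\le0$. As $\int_\Gamma u_x<0$, there is $\tau\ge0$ with $v-\tau u_x\in V_0$. Hence
\[
0\le Q(v-\tau u_x)=Q(v)-2\tau Q(u_x,v),
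\]
and it is enough to prove that $Q(u_x,v)\ge0$.

We insert $u_{xx}=-\lambda u-u_{yy}$ in \eqref{jacobi}. The derivative $u_y$ vanishes on the horizontal sides and equals $-c$ where $\Gamma$ meets $\{x=\ell\}$. Therefore
\[
Q(u_x,v)=\lambda\int_0^1\big(u(0,y)+u(\ell,y)\big)\,dy-c\ \ge\ \frac\lambda\ell\int_Du-c=c\Big(\frac{|\Gamma|}{\ell}-1\Big),
\]
where the last equality is \eqref{green} for the constant function $1$. The isoperimetric inequality, applied to $D^c$ reflected around the vertex $(\ell,1)$, gives $|\Gamma|^2\ge\pi(\ell-d)\ge\ell^2$.

(3) If $c^2d\ne2\lambda$, the assertion follows from the first order term in \eqref{taylor}. Let $c^2d=2\lambda$. By \eqref{green} and the Cauchy--Schwarz inequality, $c^2|\Gamma|^2=\lambda^2(\int_Du)^2\le\lambda^2d$. So the bracket in \eqref{taylor} is at most
\[
\frac{c^4}{\lambda}\Big(1-\frac{\pi}{2\lambda d}\Big)=\frac{4\lambda}{d^2}\Big(1-\frac{\pi}{2\lambda d}\Big)<\frac{3\lambda}{d^2},
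\]
where we used \eqref{upper}. On the other hand,
\[
\frac{\lambda d^2}{(d+\sigma)^2}=\lambda-c^2\sigma+\frac{3\lambda}{d^2}\sigma^2+o(\sigma^2).
\]
Hence $g(d+\sigma)<g(d)$ for all small $\sigma\neq0$.
\end{proof}

\section{The optimal sets for large $\beta$}\label{s3}

We recall some known facts on \eqref{Lb} (see \cite{LY} and \cite[Section 2 and Proposition 5]{LLNP}). Let $D$ be an optimal set and $\vfi>0$ its eigenfunction, which belongs to $W^{2,p}(\Omega)$ for all $p<\infty$. Then $D=\{\vfi>t\}$ for some $t>0$, and $|\{\vfi=t\}|=0$. After reflections, $m_D$ is nonincreasing in both variables. So is $\vfi$, by monotone rearrangement and simplicity of the eigenvalue. We always use this orientation.

The function $\Lambda_\beta$ is continuous, and $\Lambda_\beta\le\Lambda_\infty$. Keeping $\vfi$ fixed in \eqref{Lb} and replacing $D$ with the superlevel set of area $d+\sigma$, we obtain
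\begin{equation}\label{dini}
\log\Lambda_\beta(d+\sigma)\le\log\Lambda_\beta(d)-\gamma\sigma+o(|\sigma|),\qquad\gamma:=\frac{(1+\beta)t^2}{\int_\Omega m_D\vfi^2}.
\end{equation}

The eigenvalue $\lambda^s_\beta(d)=k^2$ of a stripe is determined by
\begin{equation}\label{stripe}
k\,z(d)=\frac\pi2,\qquad\text{where}\quad z(h)=h+\frac1k\arctan\frac{\coth\big(\sqrt\beta\,k(\ell-h)\big)}{\sqrt\beta}.
\end{equation}
In particular, $\lambda_\beta^s(d)\to\pi^2/(4d^2)$ in $C^1_{\rm loc}(0,\ell)$ as $\beta\to\infty$.

In the rest of this section $\beta_n\to\infty$, $d_n\to d\in[0,\ell]$, and $D_n=\{\vfi_n>t_n\}$ is optimal for $\Lambda_n=\Lambda_{\beta_n}(d_n)$. We write $m_n$ and $\gamma_n$ for the corresponding weight and for the number in \eqref{dini}, and we pass to subsequences when needed. The first proposition refines the convergence of the optimal values proved in \cite{MPV}.

\begin{proposition}\label{conv}
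Let $0<d<\ell$ and $\int_{D_n}\vfi_n^2=1$. Then $\vfi_n\to u$ in $H^1(\Omega)$, where $u$ is a minimizer of \eqref{Linf}. With $D,\lambda,c$ as in Section \ref{s2}, we have $\ind{D_n}\to\ind{D}$ in $L^1(\Omega)$ and
\[
\Lambda_n\to\lambda,\qquad\beta_n\Lambda_nt_n^2\to c^2,\qquad\gamma_n\to c^2/\lambda .
\]
\end{proposition}

\begin{proof}
Let $\theta_n=\beta_n\int_{D_n^c}\vfi_n^2$. Then $\int|\nabla\vfi_n|^2=\Lambda_n(1-\theta_n)$, so $\theta_n<1$ and $\vfi_n$ has a weak limit $u$ in $H^1$, with $\int u^2=1$. For every $s>0$ we have $|\{\vfi_n>s\}\setminus D_n|\le(\beta_ns^2)^{-1}$, whence $|\{u>0\}|\le d$. Thus
\[
\Lambda_\infty(d)\le\int|\nabla u|^2\le\liminf\Lambda_n(1-\theta_n)\le\limsup\Lambda_n\le\Lambda_\infty(d).
\]
It follows that $u$ is a minimizer, that the convergence is strong, that $\Lambda_n\to\lambda$ and that $\theta_n\to0$. Since $\int_{D_n^c}u^2\to0$, we have $|D\setminus D_n|\to0$. As $|D_n|\to|D|$, the sets converge in measure.

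The field $X=(\sin(\pi x/\ell),\sin\pi y)$ is tangent to $\partial\Omega$. We multiply \eqref{eq} by $X\cdot\nabla\vfi_n$ and observe that $2m_n\vfi_n\nabla\vfi_n$ is the gradient of $m_n\vfi_n^2-(1+\beta_n)t_n^2\ind{D_n}$. This gives
\[
\int_\Omega\Big[\big(|\nabla\vfi_n|^2-\Lambda_nm_n\vfi_n^2\big)\diver X-2\nabla\vfi_n\cdot (\nabla X)\nabla\vfi_n\Big]=-(1+\beta_n)\Lambda_nt_n^2\int_{D_n}\diver X .
\]
The left-hand side converges to
\[
\int_D\Big[\big(|\nabla u|^2-\lambda u^2\big)\diver X-2\nabla u\cdot (\nabla X)\nabla u\Big]=-c^2\int_D\diver X .
\]
Moreover $\int_D\diver X=\int_\Gamma X\cdot\nu>0$, because $\nu$ lies in the first quadrant. The last two limits in the statement follow.
\end{proof}

The type of the limit is inherited by $D_n$. For stripes we need the following rigidity result, proved in Section \ref{s5}.

\begin{proposition}\label{rigid}
Let $1/2<d<\ell$, and let $E_n=\{x<h_n(y)\}$ have area $d_n$, with $h_n\to d$ uniformly. Then, for large $n$, $\lambda_{\beta_n}(E_n)>\lambda^s_{\beta_n}(d_n)$ unless $h_n$ is constant almost everywhere.
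\end{proposition}

\begin{proposition}\label{shape}
In the setting of Proposition \ref{conv}, let $n$ be large. If $D$ is a quarter of a disc, then $D_n$ is a corner set. If $D$ is a stripe, then $D_n$ is a stripe. If $D$ is a hole configuration, so is $D_n$.
\end{proposition}

\begin{proof}
We prove two claims, which also hold with the roles of $x$ and $y$ exchanged.

\emph{(a) If $0<a<\ell$ and $u(a,1)>0$, then $\Omega\cap\{x\le a\}\subset D_n$ for large $n$.} Indeed, the traces $\vfi_n(\cdot,1)$ are monotone and converge in $L^2$ to the continuous function $u(\cdot,1)$. Hence $\vfi_n(a,1)\to u(a,1)$, whereas $t_n\to0$.

\emph{(b) If $u=0$ on $\{x>a\}$ and $a<a'<\ell$, then $D_n\subset\{x<a'\}$ for large $n$.} Otherwise $\vfi_n(x,0)\ge t_n$ for all $x\le a'$, along a subsequence. Fix a nonzero $\zeta\in C_c^\infty(a,a')$ with $\zeta\ge0$, and let $\omega_n=\sqrt{\beta_n\Lambda_n}$. Testing \eqref{eq} with $\zeta(x)\min\{\vfi_n,t_n\}$, and using that $\vfi_n\to0$ in $H^1(\Omega\cap\{x>a\})$, we find
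\[
\int_{D_n^c}\zeta\,\big(|\nabla\vfi_n|^2+\omega_n^2\vfi_n^2\big)\le t_n\int_\Omega\big(\Lambda_n\zeta\vfi_n+|\zeta'||\nabla\vfi_n|\big)=o(t_n).
\]
By monotonicity and convergence in measure, for large $n$ the vertical sections of $D_n$ over the support of $\zeta$ have length at most $1/2$. The corresponding sections of $D_n^c$ are segments of length at least $1/2$, and $\vfi_n=t_n$ at their lower end. Minimizing on each segment, we see that the left-hand side is at least $\omega_nt_n^2\tanh(\omega_n/2)\int\zeta$. Hence $\omega_nt_n\to0$, contradicting Proposition \ref{conv}.

The assertion on quarters of discs follows from (b), and the one on hole configurations from (a). If $D$ is a stripe, we may assume $D=\{x<d\}$, and \eqref{upper} gives $d\ge d_1^*>1/2$. By (a) and (b), $D_n=\{x<h_n(y)\}$ with $h_n\to d$ uniformly. Proposition \ref{rigid} concludes the proof.
\end{proof}

It remains to consider the two ends of the range of areas.

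\begin{proposition}\label{ends}
\begin{enumerate}
\item If $d=0$, then $D_n$ is a corner set for large $n$, and $d_n^{-1/2}D_n$ converges in measure to a quarter of a disc.
\item If $d=\ell$, then $D_n$ is a hole configuration for large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We dilate by the factor $d_n^{-1/2}$ and keep the same notation. Now $|D_n|=1$, $\Lambda_n\le\pi j^2/4$, and the rectangles exhaust the first quadrant. With $\int_{D_n}\vfi_n^2=1$, the $H^1$ norms of $\vfi_n$ are bounded and $\int_{D_n^c}\vfi_n^2\to0$.

By monotonicity $D_n\subset\{xy\le1\}$. Hence the part of $D_n$ outside $(0,R)^2$ lies within distance $1/R$ of the axes, and by the trace inequality it contributes at most $C/R$ to $\int\vfi_n^2$. So no mass is lost at infinity. The weak limit $u$ satisfies $\int u^2=1$, $|\{u>0\}|\le1$ and $\int|\nabla u|^2\le\pi j^2/4$. By the Faber--Krahn theorem, it is the eigenfunction of the quarter of a disc of area one.

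The proof of Proposition \ref{conv} now applies, with $X$ a compactly supported multiple of $(x,y)$ that equals $(x,y)$ on this set. Claim (b) above also applies, once $\zeta$ is multiplied by a cut-off in the other variable equal to $1$ on $[0,1]$. Thus the dilated sets are uniformly bounded, and the conclusion follows.

(2) We drop the index $n$ and put $K=D^c$, $\eta=|K|\to0$ and $\mu=-\int_\Omega m=\beta\eta-d_n>0$. We normalize $\vfi$ to have mean $1$, so that $t\le2$ for large $n$. Note that $\Lambda\le\Lambda_\infty(d_n)\to0$. The constants $C$ below depend only on $\ell$.

If $K$ is not a corner set, then by monotonicity $\vfi\le t$ on one of the sides $\{x=\ell\}$, $\{y=1\}$. We treat the first case, the second being identical. The function $U(x)=\int_0^1\vfi\,dy$ satisfies $-U''\le\Lambda U$, $U'(0)=0$ and $U(0)\ge1$. Hence $-U'\le\Lambda\ell$ and
\[
t\ge U(\ell)\ge1-C\Lambda .
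\]
Let $w=(t-\vfi)^+$, which vanishes outside $K$. The Sobolev inequality $\|w\|_2\le C\|\nabla w\|_1$ and equation \eqref{eq} give
\begin{equation}\label{w}
\int w\le C\eta\|\nabla w\|_2,\qquad\|\nabla w\|_2^2=\beta\Lambda\int_K\vfi w,\qquad\beta\int_K\vfi=\int_D\vfi\le\ell .
\end{equation}
It follows that $\|\nabla w\|_2^2\le2\ell\Lambda\to0$. Then $\int_K\vfi=t\eta-\int w\ge\eta/2$, and so $\beta\eta\le2\ell$. Returning to \eqref{w}, we get $\|\nabla w\|_2\le C\Lambda$ and $\int w\le C\eta\Lambda$. Since $\int m\vfi=0$ and $\int(\vfi-1)=0$,
\begin{equation}\label{mu}
\mu=\int_\Omega m(\vfi-1)=(1+\beta)\int_K(1-\vfi)=(1+\beta)\Big(\eta(1-t)+\int w\Big)\le C\Lambda .
\end{equation}

Now let $K'$ be a quarter of a disc of area $\eta$ centred at a vertex, and let $m'$ be the weight of $\Omega\setminus K'$. Choose logarithmic cut-offs $0\le\zeta\le1$, equal to $1$ on $K'$, with $\|\zeta\|_{H^1}\to0$. Put $s=4\mu/\ell$, which tends to $0$ by \eqref{mu}. As $\beta\eta>d_n\to\ell$, for large $n$ we have
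\[
\int_\Omega m'(1-s\zeta)^2\ge-\mu+s\Big(\beta\eta-2\int_\Omega\zeta\Big)\ge-\mu+\frac{s\ell}2=\mu .
\]
Therefore $\Lambda\le s^2\|\nabla\zeta\|_2^2/\mu=o(\mu)$, which contradicts \eqref{mu}.
\end{proof}

\section{Proofs of the main results}\label{s4}

\begin{proof}[Proof of Theorem \ref{drop}]
Let $d_2^*$ be the infimum of the areas for which some hole configuration is optimal. By Proposition \ref{types}, $\Lambda_\infty=\Lambda_0$ whenever no hole configuration is optimal. Since $\Lambda_\infty(d)\to0$ as $d\to\ell$, we have $d_2^*<\ell$. Since $\Lambda_\infty(d)\to\infty$ as $d\to0$, Proposition \ref{holes}(1) gives $d_2^*>0$. By continuity, $\Lambda_\infty=\Lambda_0$ on $(0,d_2^*]$.

Take optimal hole configurations with areas $d_n\to d_2^*$. Their eigenvalues $\lambda_n$ converge to $\Lambda_0(d_2^*)$, so Proposition \ref{holes}(1) yields
\begin{equation}\label{d2}
\Lambda_0(d_2^*)\le\pi^2/\ell^2 .
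\end{equation}
Suppose that $d_2^*\le d_1^*$. Then $\Lambda_0(d_2^*)\ge j^4/4>8.36$, and \eqref{d2} forces $\ell<1.09$. For large $n$ we have $d_n<0.55$ and $\lambda_n>8.36$. Hence
\[
\pi(\ell-d_n)>1.4>\ell^2,\qquad(\pi^2/\ell^2-\lambda_n)\,d_n<0.84<\pi/2,
\]
against Proposition \ref{holes}(2). Thus $d_2^*>d_1^*$, and then \eqref{d2} reads $d_2^*\ge\ell/2$. Conclusions (1) and (2), and the assertions at the two thresholds, now follow from Proposition \ref{types} and a comparison of the two terms in $\Lambda_0$.

To prove (3), recall that $g\le\pi^2/4$, with equality on $[d_1^*,d_2^*]$. Assume that a stripe is optimal for some $d'>d_2^*$. Then the minimum of $g$ on $[d_1^*,d']$ is attained at an interior point where a hole configuration is optimal. This is clear if the minimum is less than $\pi^2/4$. Otherwise $g$ is constant, and we use the definition of $d_2^*$. In both cases we contradict Proposition \ref{holes}(3). Quarters of discs are not optimal beyond $d_1^*$, so (3) and \eqref{L0} are proved.
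\end{proof}

Since $g$ is constant on $[d_1^*,d_2^*]$, Proposition \ref{holes}(3) also shows that
\begin{equation}\label{trans}
c^2/\lambda>2/d_2^*\qquad\text{for every hole configuration that is optimal at }d_2^* .
\end{equation}
For a quarter of a disc of area $d$, instead, $c^2/\lambda=1/d$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G_\beta=\Lambda_\beta/\lambda_\beta^s\le1$. This function is continuous, and it equals $1$ exactly when stripes are optimal. We claim that, for some $\eps>0$ and all large $\beta$, the following holds whenever an optimal set of area $d$ is not a stripe.
\begin{itemize}
\item[(i)] If $|d-d_1^*|\le\eps$, this set is a corner set, and $G_\beta(d')<G_\beta(d)$ for all $d'<d$ close to $d$.
\item[(ii)] If $|d-d_2^*|\le\eps$, this set is a hole configuration, and $G_\beta(d')<G_\beta(d)$ for all $d'>d$ close to $d$.
\end{itemize}
Otherwise we find $\beta_n\to\infty$ and optimal sets $D_n$, not stripes, which violate (i) or (ii) and have $d_n\to d_i^*$, with $i=1$ or $i=2$ respectively. By Proposition \ref{shape}, their limit is not a stripe. By Theorem \ref{drop}, it is a quarter of a disc if $i=1$ and a hole configuration if $i=2$. So $D_n$ is of the required type, again by Proposition \ref{shape}.

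Furthermore, $(\log\lambda^s_{\beta_n})'(d_n)\to-2/d_i^*$, while $\gamma_n\to c^2/\lambda$ by Proposition \ref{conv}. The limit of $\gamma_n$ is less than $2/d_1^*$ if $i=1$, and by \eqref{trans} it is greater than $2/d_2^*$ if $i=2$. Then \eqref{dini} gives the required inequality for $G_{\beta_n}$ when $n$ is large. This contradiction proves the claim.

We may take $\eps$ as small as we wish. In particular, we assume that the two windows in (i) and (ii) are disjoint and contained in $(0,\ell)$. Arguing again with sequences, Theorem \ref{drop} and Propositions \ref{conv}, \ref{shape} and \ref{ends} show that, for $\beta$ large, all optimal sets are
\begin{itemize}
\item corner sets if $d\le d_1^*-\eps$;
\item stripes if $d_1^*+\eps\le d\le d_2^*-\eps$;
\item hole configurations if $d\ge d_2^*+\eps$.
\end{itemize}

Let $d_2(\beta)$ be the infimum of the areas $d\ge d_2^*-\eps$ for which some optimal set is not a stripe. Then $|d_2(\beta)-d_2^*|\le\eps$. Suppose that a stripe is optimal at some $d'\in(d_2(\beta),d_2^*+\eps]$. Pick $d''\in[d_2(\beta),d')$ at which some optimal set is not a stripe. The minimum of $G_\beta$ on $[d'',d']$ is attained at a point of $[d'',d')$ with the same property: either the minimum is less than $1$, or we can take $d''$ itself. This contradicts (ii). Hence only hole configurations are optimal for $d>d_2(\beta)$.

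The symmetric argument, based on (i), provides $d_1(\beta)$, with $|d_1(\beta)-d_1^*|\le\eps$. Since $\eps$ is arbitrary, $d_i(\beta)\to d_i^*$. The convergence to a quarter of a disc follows from Propositions \ref{conv}, \ref{shape} and \ref{ends}(1).
\end{proof}

\section{Second variation and rigidity of stripes}\label{s5}

\subsection{The second variation}
The form $Q$ is the usual stability form of one-phase free boundary problems (see \cite{CJK,CN}). We include the computation because we also need variations that change the area.

\begin{proof}[Proof of Proposition \ref{second}]
We first work on $\T$, keeping the notation $u,D,\Gamma,Q$ for the reflected objects. Let $v$ be smooth on $\overline D$. Extend $u$ and $v$ smoothly to a thin neighbourhood of $\overline D$. For small $s$ put $u_s=(u+sv)^+$ there, $u_s=0$ elsewhere, and $D_s=\{u_s>0\}$.

Let $r$ be the signed distance from $\Gamma$, positive outside $D$. Then $u=-cr+\frac12c\kappa r^2+O(r^3)$, and the area element is $(1+\kappa r)\,dr$ times the arc length on $\Gamma$. So $\partial D_s=\{r=r_s\}$, where
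\[
c\,r_s=sv+\frac{s^2}{c}\Big(\frac{\kappa v^2}{2}+vv_\nu\Big)+O(s^3).
\]
We compute $\int(|\nabla u_s|^2-\lambda u_s^2)+c^2(|D_s|-|D|)$ as an integral over $D$ plus a signed integral over the layer between $\Gamma$ and $\partial D_s$. The first one equals
\[
-2sc\int_\Gamma v+s^2\int_D(|\nabla v|^2-\lambda v^2).
\]
Up to $O(s^3)$, the second one equals
\[
\int_\Gamma\int_0^{r_s}\big(2c^2-2c^2\kappa r-2scv_\nu\big)(1+\kappa r)\,dr=2sc\int_\Gamma v+s^2\int_\Gamma\kappa v^2+O(s^3).
\]
Adding them, we obtain
\begin{equation}\label{exp}
\int\big(|\nabla u_s|^2-\lambda u_s^2\big)=-c^2\big(|D_s|-|D|\big)+s^2Q(v)+O(s^3),\qquad|D_s|-|D|=\frac sc\int_\Gamma v+O(s^2).
\end{equation}

If $\int_\Gamma v=0$, the implicit function theorem allows us to add to $v$ a constant of order $O(s)$ so that $|D_s|=|D|$. Minimality on $\T$ then gives $Q(v)\ge0$. By density, this holds for all $H^1$ functions with zero mean on $\Gamma$. The even extension of a function in $V_0$ is of this kind. So is the extension of a function in $V_x$ that is odd in $x$ and even in $y$, and similarly for $V_y$. This proves the first assertion.

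We now return to $\Omega$, where \eqref{exp} holds for $v\equiv c$ if the extension of $u$ is chosen even. Put $\sigma=|D_s|-d=s|\Gamma|+O(s^2)$. We have $Q(c)=c^2(\int_\Gamma\kappa-\lambda d)$ and, by \eqref{green},
\[
\int_\Omega u_s^2=1+2sc\int_Du+O(s^2)=1+\frac{2c^2}{\lambda}\sigma+O(\sigma^2).
\]
Dividing the first identity in \eqref{exp} by this quantity, we get \eqref{taylor}.
\end{proof}

\subsection{Rigidity of stripes}

\begin{proof}[Proof of Proposition \ref{rigid}]
We drop the index $n$, except in $d_n$, and let $k^2=\lambda^s_\beta(d_n)$. Then $k\to k_\infty=\pi/(2d)<\pi$. We can therefore fix $a<d$, close to $d$, such that
\[
b:=ka\Big(1-\frac{k^2}{\pi^2}\Big)-\sin ka\cos ka
\]
has a positive limit $b_\infty$. For $h$ close to $d$, define
\[
T(h)=\min\Big\{\int_0^\ell\Big(v'^2-k^2\big(\ind{(0,h)}-\beta\ind{(h,\ell)}\big)v^2\Big):\ \int_0^av=1\Big\}.
\]
Minimizing first on $(h,\ell)$ leaves the form
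\[
\int_0^h(v'^2-k^2v^2)+k\cot\big(k(z-h)\big)\,v(h)^2,
\]
with $z=z(h)$ as in \eqref{stripe}. As $n\to\infty$ and $h\to d$, its second eigenvalue stays positive and bounded away from zero. Its first eigenvalue tends to zero, and its first eigenfunction tends to $\cos k_\infty x$. Hence the form is coercive on $\{\int_0^av=0\}$, and the minimum exists.

For $x\le x'$ the Green function of this form is $\cos(kx)\sin(k(z-x'))/(k\cos kz)$. Its integral over $(0,a)^2$ equals $1/T$, so that
\[
\frac1{T(h)}=\frac{\sin^2(ka)\tan kz-ka+\sin ka\cos ka}{k^3},
\]
with $T=0$ when $kz=\pi/2$. As $T$ is small, we can compute
\[
F(h):=\min_{p\in\R}\Big\{T(h)p^2+\frac{\pi^2}{a}(p-1)^2\Big\}=\Big(\frac1{T(h)}+\frac a{\pi^2}\Big)^{-1}=\frac{k^3\cot kz}{\sin^2ka-b\cot kz}.
\]
By \eqref{stripe}, $F(d_n)=0$, and $z(h)\to h$ in $C^2$ near $d$. So $F$ converges in $C^2$ near $d$ to a function whose second derivative at $d$ is $2b_\infty k_\infty^5/\sin^4(k_\infty a)>0$. Thus, for large $n$, $F$ is strictly convex on an interval containing the range of $h_n$.

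Suppose that $\lambda_\beta(E_n)\le k^2$, and let $\vfi>0$ be the corresponding eigenfunction. Put $p(y)=\int_0^a\vfi(x,y)\,dx$, and normalize $\vfi$ so that $\int_0^1p=1$. The Cauchy--Schwarz and Poincar\'e inequalities give
\[
\int_\Omega\vfi_y^2\ge\frac1a\int_0^1p'^2\ge\frac{\pi^2}a\int_0^1(p-1)^2 .
\]
Using the definition of $T$ on each horizontal segment, and then Jensen's inequality, we find
\[
0\ge\int_\Omega\big(|\nabla\vfi|^2-k^2m_{E_n}\vfi^2\big)\ge\int_0^1\Big(T(h_n)p^2+\frac{\pi^2}a(p-1)^2\Big)\ge\int_0^1F(h_n)\ge F(d_n)=0 .
\]
Equality holds in Jensen's inequality, so $h_n=d_n$ almost everywhere.
\end{proof}

\end{document}
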